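\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Boundary values of holomorphic disks]{Boundary values of holomorphic disks in the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\colon\D\to T(\D)$ be any holomorphic map into the universal Teichm\"uller space. We prove that the Liouville current of $F(\lambda)$, multiplied by $1-|\lambda|$, has a non-tangential limit at every point of the unit circle, and an unrestricted limit off a meagre $F_\sigma$ set. For the disk defined by a holomorphic quadratic differential, integrable or not, the limit is given by moduli of vertical trajectories. We extend the theorem of Miyachi and \v Sari\'c on closed Teichm\"uller disks to the closed unit ball of integrable differentials, and to bordered surfaces with compact or parabolic double. Examples show that the approach regions and the exceptional sets in the general theorem are optimal.
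\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $S^1=\partial\D$. A Beltrami coefficient $\kappa$ on $\D$ with $\|\kappa\|_\infty<1$ determines a quasiconformal self-map $f^\kappa$ of $\overline\D$ fixing $1$, $i$ and $-1$. We write $[\kappa]$ for its restriction to $S^1$. These restrictions make up the \emph{universal Teichm\"uller space} $T(\D)$. For a hyperbolic Riemann surface $X=\D/G$, the $G$-invariant coefficients define the complex submanifold $T(X)$ (see \cite{GL}). We denote by $A(X)$ the space of integrable holomorphic quadratic differentials on $X$, and identify differentials with their lifts to $\D$.

The Liouville map $\cL$ embeds $T(X)$ in the space of geodesic currents, and the Thurston boundary of $T(X)$ is the space $PML_b(X)$ of projective bounded measured laminations (see \cite{Bon}, \cite{BS} and \S2). As in \cite{HS1} and \cite{MS}, all limits of currents are weak* limits. In the finer uniform weak* topology even a Teichm\"uller ray may fail to converge \cite[Proposition 2]{HS1}.

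A holomorphic function $\varphi\not\equiv0$ on $\D$ defines a holomorphic map
$$
D_\varphi\colon\D\to T(\D),\qquad D_\varphi(\lambda)=[\lambda\bar\varphi/|\varphi|].
$$
Suppose that $\varphi\in A(\D)$. Hakobyan and \v Sari\'c \cite{HS1} proved that the ray $D_\varphi(t)$, $t\to1$, converges to $[\mu_\varphi]$, where $\mu_\varphi$ assigns to a box of geodesics the modulus of the vertical trajectories with endpoints in that box. Miyachi and \v Sari\'c \cite{MS} proved that $\frac{1-|\lambda|}{2\pi}\cL(D_\varphi(\lambda))\to\mu_{\bar\zeta\varphi}$ as $\lambda\to\zeta\in S^1$ in any manner, and that $D_\varphi$ extends to an embedding of $\overline\D$. For non-integrable $\varphi$, rays have been studied in particular plane domains. Convergent ones are found in \cite{HS3}, and divergent ones by Dong and Hakobyan \cite{DH}.

Our first result is a Julia--Carath\'eodory theorem for Liouville currents. It requires no quadratic differential, and it applies to every $T(X)$.

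\begin{theorem}[Every holomorphic disk has boundary values]\label{thm:JC}
Let $F\colon\D\to T(\D)$ be holomorphic. For every $\zeta\in S^1$ there is a bounded measured lamination $\mu_F(\zeta)$, possibly zero, such that
\begin{equation}\label{eq:main}
\frac{1-|\lambda|}{2\pi}\,\cL(F(\lambda))\to\mu_F(\zeta)
\end{equation}
as $\lambda\to\zeta$ non-tangentially. The set $E_F$ of those $\zeta$ at which \eqref{eq:main} fails for unrestricted approach is a meagre $F_\sigma$ set.
\end{theorem}

In particular, $F$ has the non-tangential limit $[\mu_F(\zeta)]$ in the Thurston boundary whenever $\mu_F(\zeta)\ne0$. For $F=D_\varphi$ we identify the limit and the exceptional set. Let $l_\varphi(z)\in(0,\infty]$ be the $\varphi$-length of the vertical trajectory through $z$. The definition of $\mu_\varphi$ makes sense for all $\varphi$ (see \S2), and $\mu_\varphi\neq0$ exactly when $\{l_\varphi<\infty\}$ has positive area.

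\begin{theorem}[Arbitrary quadratic differentials]\label{thm:phi}
Let $\varphi\not\equiv0$ be holomorphic on $\D$, and let $F=D_\varphi$.
\begin{enumerate}
\item $\mu_F(\zeta)=\mu_{\bar\zeta\varphi}$ for all $\zeta\in S^1$. For distinct $\zeta$ these measures are mutually singular.
\item $\zeta\notin E_F$ if and only if $l_{\bar\zeta'\varphi}\to l_{\bar\zeta\varphi}$ in measure on $\{l_{\bar\zeta\varphi}<\infty\}$ as $\zeta'\to\zeta$ in $S^1$.
\item If every ball of the metric $|\varphi|^{1/2}|dz|$ has finite area, then $E_F=\emptyset$. If also $\mu_{\bar\zeta\varphi}\ne0$ for all $\zeta$, then $D_\varphi$ extends continuously to $\overline\D$, and the extension is injective on $S^1$.
\end{enumerate}
\end{theorem}

The finite area hypothesis in (3) holds for all integrable $\varphi$. It also holds for $dw^2$ on every simply connected proper subdomain of $\mathbb C$.

Next we let the differential and the surface vary. The \emph{border} of $X=\D/G$ is $\Omega/G$, where $\Omega\subset S^1$ is the complement of the limit set of $G$. We say that $\varphi\in A(X)$ has \emph{vertical border} if it extends holomorphically across the border and $\varphi\,dz^2\le0$ along it. Put
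$$
\mathcal T(\varphi)=\big[\|\varphi\|\,\bar\varphi/|\varphi|\big]\ \text{ if }\|\varphi\|<1,\qquad
\mathcal T(\varphi)=[\mu_\varphi]\ \text{ if }\|\varphi\|=1,\ \mu_\varphi\ne0,
$$
with the $L^1$-norm on $X$ and $\mathcal T(0)=[0]$. Thus $D_\varphi(\lambda)=\mathcal T(\bar\lambda\varphi)$ when $\|\varphi\|=1$.

\begin{theorem}[The closed Teichm\"uller ball]\label{thm:ball}
Let $X$ have non-empty border, and let $0\neq\varphi\in A(X)$.
\begin{enumerate}
\item $\mu_\varphi\ne0$ unless $\varphi$ has vertical border. Hence $D_\varphi$ has a non-tangential limit in $PML_b(X)$ at every point of $S^1$, with at most one exception.
\item Suppose that the double of $X$ along its border is compact or parabolic, as is the case if $G$ is finitely generated. If $\varphi_n\to\varphi$ in $A(X)$ and $k_n\to1^-$, then
$$
\frac{1-k_n}{2\pi}\,\cL\big([k_n\bar\varphi_n/|\varphi_n|]\big)\to\mu_\varphi\qquad\text{and}\qquad\mu_{\varphi_n}\to\mu_\varphi .
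$$
Consequently $\mathcal T$ is continuous wherever it is defined. If no $\bar\zeta\varphi$ has vertical border, then $D_\varphi$ extends to a homeomorphism of $\overline\D$ onto its image in $T(X)\cup PML_b(X)$.
\item For $X=\D$, the map $\mathcal T$ is a continuous injection of the whole closed unit ball of $A(\D)$ into $T(\D)\cup PML_b(\D)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{MS} is the restriction of (3) to a complex line. It is natural to ask whether that theorem holds on every bordered surface, or for every $\varphi$ whose trajectories have finite length. Both answers are negative, and Theorem \ref{thm:JC} is exactly what survives.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For every meagre $F_\sigma$ set $E\subset S^1$ there is a bounded plane domain $X$ such that $\varphi=dw^2\in A(X)$ has $E_{D_\varphi}=E$. Moreover, $D_\varphi$ has an unrestricted limit in the Thurston boundary at $\zeta$ if and only if $\zeta\notin E$.
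\item Let $\lambda_j\to1$ be a sequence in $\D$ contained in no Stolz angle, and let $\eta\colon[0,1)\to(0,\infty)$ decrease to $0$. There is a $\varphi$, all of whose trajectories have finite length, such that $D_\varphi(\lambda_j)$ does not converge to the radial limit $[\mu_\varphi]$. One may require either that $\varphi$ is the lift of $dw^2$ from a bounded plane domain, or that $\int_\D|\varphi(z)|\,\eta(|z|)<\infty$.
\end{enumerate}
\end{theorem}

Thus the exceptional set can have full measure, and no tangential approach is allowed in general. Also, integrability in \cite{MS} cannot be weakened by any weight tending to zero. Taking $\eta(r)=1/\log\frac e{1-r}$ gives an example lying in $L^p(\D)$ for all $p<1$.

\begin{remark}[Slower growth]
When $\mu_F(\zeta)=0$, our theorems say only that the currents grow more slowly than $(1-|\lambda|)^{-1}$, and a projective limit need not exist. This is the case on closed surfaces, where rays may converge (Masur \cite{Mas}) or diverge (Lenzhen \cite{Len}). The divergent rays of \cite{DH} grow logarithmically. We do not study these slower rates, and we do not classify the surfaces on which Theorem \ref{thm:ball}(2) holds.
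\end{remark}

The passage from Liouville measures to moduli, and the measure $\mu_\varphi$, come from \cite{HS2} and \cite{HS1}. In place of the estimates of curve families in \cite{HS1} and \cite{MS}, we take weak limits of minimizers of Dirichlet integrals. The examples use a theorem of Talagrand \cite{Tal} and the Venetian blind construction of geometric measure theory (see \cite{Fal}).

\section{Geodesic currents and vertical trajectories}

A \emph{geodesic current} is a positive Radon measure on the space $(S^1\times S^1)\setminus diag$ of oriented geodesics. A \emph{box} is a set $B=I\times J$, where $I=[a,b]$, $J=[c,d]$, and $a,b,c,d$ are distinct and in counterclockwise order. We put $B^\perp=[b,c]\times[d,a]$. The Liouville measure $L$ and the Liouville map are determined by
$$
L(B)=\log\frac{(c-a)(d-b)}{(d-a)(c-b)},\qquad \cL(h)(B)=L(h(I)\times h(J)).
$$
A current is \emph{bounded} if it is bounded on the boxes with $L(B)=\log2$. It is a \emph{measured lamination} if no two geodesics of its support cross. The $G$-invariant bounded measured laminations give $PML_b(X)$.

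The union $T(X)\cup PML_b(X)$ is a subset of the space of projective currents (see \cite{BS}). We give it the quotient of the weak* topology, which is Hausdorff. If $[\alpha_n]\to[\alpha]$, and $B_0,B_1$ are boxes with $\alpha$-null boundaries and $\alpha(B_0)>0$, then
\begin{equation}\label{eq:ratio}
\alpha_n(B_1)/\alpha_n(B_0)\to\alpha(B_1)/\alpha(B_0).
\end{equation}

Let $\varphi\not\equiv0$ be holomorphic on $\D$, and let $w=x+iy=\int\sqrt\varphi\,dz$ be a natural parameter. Trajectories are maximal arcs free of zeros, and they are vertical unless stated otherwise. A trajectory or ray is \emph{finite} if its $\varphi$-length is finite. The following standard facts do not require integrability (see \cite[\S\S14--16]{Str}).
\begin{itemize}
\item[(T1)] No trajectory is closed. Trajectories of $\varphi$ and $\zeta\varphi$, where $1\neq\zeta\in S^1$, meet at most once. A Jordan quadrilateral with alternately horizontal and vertical sides bounds a Euclidean rectangle.
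\item[(T2)] A compact subarc of a trajectory is a shortest path between its ends.
\item[(T3)] A trajectory ray either tends to a zero or leaves every compact set. Only countably many trajectories have a ray of the first kind.
\end{itemize}

Near a point where $\varphi\ne0$, choose an inverse natural parameter $\Phi$ that is injective on a neighborhood of a square $Q=[-\tau,\tau]^2$. For $|x|<\tau$, let $l^+(x)$ and $l^-(x)$ be the lengths of the upward and downward rays from $\Phi(x)$. These functions are lower semicontinuous. By (T1), $\Phi$ continues to a conformal embedding of the \emph{strip}
$$
\Sigma=\{x+iy:\ |x|<\tau,\ -l^-(x)<y<l^+(x)\}
$$
into $\D$. Countably many strips cover the complement of the zeros. ``Almost every trajectory'' refers to $dx$ in strips, or equivalently to area.

Suppose that $Y_x\subset\Sigma$ is a vertical segment over $x$, of length at most $\eps$, depending measurably on $x$. Since $\int_\Sigma|\Phi'|^2\le\pi$, the Cauchy--Schwarz inequality gives
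\begin{equation}\label{eq:LA}
\big|\{x:\ \Phi(Y_x)\text{ has Euclidean length}\ge\delta\}\big|\le\pi\eps/\delta^2 .
\end{equation}
In particular, almost every finite ray has an endpoint $e^\pm(x)\in S^1$.

For a Borel set $Z$ of geodesics, let $n_Z(z)\in\{0,1,2\}$ count the orientations of the trajectory through $z$ whose ordered pair of endpoints exists and belongs to $Z$. Define
$$
\mu_\varphi(Z)=\int_\D n_Z\,\frac{|\varphi|}{l_\varphi^{2}} .
$$
In a strip this is the transverse measure $dx/l_\varphi$ of \cite{HS1}.

\section{Modulus of a family of trajectories}

A Borel function $\rho\ge0$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,|dz|\ge1$ for all $\gamma\in\Gamma$. The modulus $\md\Gamma$ is the infimum of $\|\rho\|^2$ over admissible $\rho$. Norms of functions on $\D$ other than differentials and Beltrami coefficients are $L^2$-norms. The modulus is monotone and countably subadditive, and the curves ending at a given point have modulus zero (see \cite{Ahl}).

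Let $V$ be a family of trajectories whose union is a Borel set. Put $\rho_V=|\varphi|^{1/2}/l_\varphi$ on that union and $\rho_V=0$ elsewhere. The next lemma is the usual length--area argument (compare \cite{HS1}).

\begin{lemma}\label{lem:extremal}
We have $\md V=\|\rho_V\|^2$. If $\rho\in L^2(\D)$ is admissible for almost every trajectory of $V$, then
$$
\|\rho-\rho_V\|^2\le\|\rho\|^2-\|\rho_V\|^2 .
$$
\end{lemma}

\begin{proof}
Split $V$ into countably many Borel subfamilies, each lying in one strip. On each of them $\int\rho_V^2=\int dx/l_\varphi<\infty$, and Fubini's theorem gives $\int\rho\rho_V\ge\int dx/l_\varphi$. Expanding the square and summing proves the inequality. Hence $\md V\ge\|\rho_V\|^2$.

Conversely, $\rho_V$ is admissible for the finite trajectories of $V$. The infinite trajectories of a strip have modulus zero, as the metrics $N^{-1}\mathbf 1_{\{|y|<N\}}|dw|$ show when $N\to\infty$.
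\end{proof}

Let $V_B$ be the family of trajectories that join the two arcs of a box $B$. Then
$$
\mu_\varphi(B)=\md V_B,
$$
and the geodesics with a given endpoint are $\mu_\varphi$-null.

A trajectory with both ends at one point of $S^1$ bounds a Jordan domain. Domains based at different points are disjoint, so only countably many base points occur. Hence such trajectories have modulus zero, and \emph{almost every finite trajectory has two distinct endpoints on $S^1$}. It follows that $\mu_\varphi\neq0$ if and only if $\{l_\varphi<\infty\}$ has positive area.

\section{Liouville measure of boxes and the Dirichlet integral}

For a box $B=I\times J$, let $\Gamma_B$ be the family of all curves in $\D$ joining $I$ to $J$, and put $M(\kappa,B)=\md f^\kappa(\Gamma_B)$. The asymptotic formula of \cite{HS2} (see also \cite[Lemma 4.1]{MS}) says that $\md\Gamma_B-L(B)/\pi$ tends to $\frac2\pi\log4$ as $L(B)\to\infty$. Both terms are continuous increasing functions of the cross-ratio, and they tend to zero together. Hence, for an absolute constant $C_0$,
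\begin{equation}\label{eq:ML}
\big|M(\kappa,B)-\tfrac1\pi\cL([\kappa])(B)\big|\le C_0 .
\end{equation}
We also have $M(\kappa,B)M(\kappa,B^\perp)=1$ and $M(\kappa,B)\le K(\kappa)\md\Gamma_B$, where $K(\kappa)$ is the maximal dilatation.

\begin{lemma}\label{lem:boxes}
Suppose that $\eps_n\to0^+$ and $\eps_nK(\kappa_n)\le C$. The currents $\alpha_n=\frac{\eps_n}{\pi}\cL([\kappa_n])$ form a relatively compact set, and every limit point is a bounded measured lamination for which boundaries of boxes are null. The sequence converges if and only if $\eps_nM(\kappa_n,B)$ converges for every box $B$. In that case the limit current has mass $\lim\eps_nM(\kappa_n,B)$ on $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:ML}, $\limsup\alpha_n(B)\le C\md\Gamma_B$. This gives compactness, and any limit $\alpha$ satisfies $\alpha(\operatorname{int}B)\le C\md\Gamma_B$. Shrinking one side of $B$ to a point shows that boundaries of boxes are $\alpha$-null. So $\alpha$ is bounded, and $\alpha(B)=\lim\eps_nM(\kappa_n,B)$ along the subsequence. It follows that $\alpha(B)\alpha(B^\perp)=0$ for all $B$, so $\alpha$ is a measured lamination. Finally, a current is determined by its values on boxes.
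\end{proof}

Let $\cA_B$ be the convex set of functions $u\in W^{1,2}(\D)\cap C(\overline\D)$ with $0\le u\le1$, $u|_I=0$ and $u|_J=1$. The Dirichlet principle and the change of variables $f^\kappa$ give
\begin{equation}\label{eq:Dir}
M(\kappa,B)=\min_{u\in\cA_B}\cE_\kappa(u),\qquad
\cE_\kappa(u)=4\int_\D\frac{|u_{\bar z}-\kappa u_z|^2}{1-|\kappa|^2}.
\end{equation}
The minimizer is a coordinate function of a rectangle, composed with a homeomorphism of $\overline\D$ onto that rectangle.

If $\kappa=\lambda\bar\varphi/|\varphi|$ and $\frac{1-\lambda}{1+\lambda}=\sigma+is$, then in natural parameters
\begin{equation}\label{eq:flat}
\sigma\,\cE_\kappa(u)=\int\big(\sigma^2u_x^2+(u_y+su_x)^2\big)\,dx\,dy .
\end{equation}
Here $\sigma\sim(1-|\lambda|)/2$ as $\lambda\to1$. For $\lambda=k\in(0,1)$ we have $s=0$ and $\sigma=1/K$, where $K=\frac{1+k}{1-k}$.

\section{Proof of the Theorems}

\subsection{Non-tangential limits}

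Earle, Kra and Krushkal \cite{EKK} proved that every holomorphic map $F\colon\D\to T(\D)$ has the form $F(\lambda)=[\kappa_\lambda]$, where $\lambda\mapsto\kappa_\lambda$ is holomorphic into the open unit ball of $L^\infty(\D)$. Fix representatives of its Taylor coefficients. Then $\lambda\mapsto\kappa_\lambda(z)$ is a holomorphic self-map of $\D$ for almost every $z$. By the Schwarz--Pick lemma, $(1-|\lambda|)K(\kappa_\lambda)$ is bounded, and so are the functions
$$
p_\lambda(z)=\frac{1-|\lambda|^2}{1-|\kappa_\lambda(z)|^2}.
$$

Fix $\zeta\in S^1$. We apply Julia's lemma and the Julia--Carath\'eodory theorem \cite[\S2.3]{CM} for each $z$. They say that $p_\lambda(z)$ has a non-tangential limit $p(z)\ge0$ at $\zeta$. On $Y=\{p>0\}$, the value $\kappa_\lambda(z)$ has a non-tangential limit $\omega(z)\in S^1$, the quotient
$$
q_\lambda(z)=\frac{\omega(z)-\kappa_\lambda(z)}{\zeta-\lambda}
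$$
has a finite non-tangential limit, and
\begin{equation}\label{eq:Julia}
p\,p_\lambda\,|q_\lambda|^2\le1 .
\end{equation}
Define $Pu=\sqrt p\,(u_{\bar z}-\omega u_z)$ on $Y$ and $Pu=0$ elsewhere.

\begin{theorem}\label{thm:modulus}
For every box $B$, as $\lambda\to\zeta$ non-tangentially,
$$
\frac{1-|\lambda|^2}{4}\,M(\kappa_\lambda,B)\to m(B):=\inf_{u\in\cA_B}\|Pu\|^2 .
$$
\end{theorem}

\begin{proof}
Let $\lambda_n\to\zeta$ with $|\zeta-\lambda_n|\le c(1-|\lambda_n|^2)$, and write $\kappa_n,p_n,q_n$ for the corresponding functions. Put $P_nu=\sqrt{p_n}\,(u_{\bar z}-\kappa_nu_z)$. By \eqref{eq:Dir} we must show that $\min_{\cA_B}\|P_nu\|^2\to m(B)$. For fixed $u$, dominated convergence gives $P_nu\to Pu$ in $L^2$. So the upper limit is at most $m(B)$.

For the lower limit, let $u_n$ be the minimizers and put $g_n=(\zeta-\lambda_n)(u_n)_z$. A real function satisfies $|u_{\bar z}-\kappa_nu_z|\ge(1-|\kappa_n|)|u_z|$. Therefore
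\begin{equation}\label{eq:gn}
|g_n|\le2c\sqrt{p_n}\,|P_nu_n| ,
\end{equation}
and $g_n$ is bounded in $L^2$. Since $0\le u_n\le1$, we have $g_n\to0$ as distributions. Hence $g_n\to0$ weakly in $L^2$. On $Y$ we have the identity
\begin{equation}\label{eq:id}
Pu_n=\sqrt{p/p_n}\;P_nu_n-\sqrt p\,q_ng_n .
\end{equation}
Now $|q_n|\ge(1-|\kappa_n|)/|\zeta-\lambda_n|\ge1/(2cp_n)$, so \eqref{eq:Julia} gives $p/p_n\le4c^2$. Together with \eqref{eq:Julia} and \eqref{eq:gn}, this shows that $|Pu_n|\le4c|P_nu_n|$.

Pass to a subsequence which realizes the lower limit, and along which $Pu_n$ and $P_nu_n$ have weak limits $H$ and $H'$. By Egorov's theorem, $Y$ is exhausted, up to a null set, by sets on which $p/p_n\to1$ uniformly and $q_n$ converges uniformly to a bounded function. On these sets \eqref{eq:id} gives $H=H'$. Off $Y$ we have $H=0$. By Mazur's theorem, $H$ belongs to the norm closure of the convex set $P(\cA_B)$. Hence
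$$
m(B)\le\|H\|^2\le\|H'\|^2\le\liminf\|P_nu_n\|^2. \qedhere
$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:JC}.}
Theorem \ref{thm:modulus} and Lemma \ref{lem:boxes} give \eqref{eq:main}, with $\mu_F(\zeta)(B)=m(B)$.

The rest is a Baire argument familiar from the theory of cluster sets (see \cite{CL}). The left side $\alpha(\lambda)$ of \eqref{eq:main} is a continuous map into a compact set of currents, which carries a compatible metric $d$. For fixed $j$, the closed sets
$$
Z_{j,N}=\{\zeta:\ d(\alpha(r\zeta),\alpha(r'\zeta))\le1/j\ \text{ for all } r,r'\in[1-1/N,1)\},\qquad N\ge1,
$$
cover $S^1$. So the union of their interiors is open and dense. At each point of this union the oscillation of $\alpha$ is at most $2/j$. The boundary points at which the oscillation is at least a given positive number therefore form a closed nowhere dense set. The set $E_F$ is a countable union of such sets. \qed

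\subsection{The limit for a quadratic differential}

Put $P_\varphi u=u_{\bar z}-(\bar\varphi/|\varphi|)u_z$, so that $|P_\varphi u|\,|dz|=|u_y|\,|dw|$. For $F=D_\varphi$ the operator $P$ above is $P_{\bar\zeta\varphi}$.

\begin{proposition}\label{prop:ident}
For every box $B$ we have $\inf_{\cA_B}\|P_\varphi u\|^2=\mu_\varphi(B)$.
\end{proposition}

\begin{proof}
Let $m$ be the infimum. A function $u\in\cA_B$ is locally absolutely continuous on almost every trajectory and continuous on $\overline\D$. So $|P_\varphi u|$ is admissible for almost every trajectory of $V_B$, and Lemma \ref{lem:extremal} gives $m\ge\mu_\varphi(B)$.

For the converse we may assume $m>0$. Let $\kappa=k\bar\varphi/|\varphi|$, and let $v_k$ be the minimizer in \eqref{eq:Dir} for the dual box $B^\perp$. By \eqref{eq:flat} and Theorem \ref{thm:modulus},
\begin{equation}\label{eq:dual}
\int\big((v_k)_x^2+K^2(v_k)_y^2\big)\,dx\,dy=\frac{K}{M(\kappa,B)}\to\frac1m\qquad(k\to1).
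\end{equation}
So the ordinary Dirichlet integrals of the $v_k$ are bounded.

Each $v_k$ satisfies the maximum and minimum principles in $\D$, and is monotone on every arc of $S^1$ that misses $I$ or misses $J$. Let $r<r_0=\dist(I,J)/3$ and $z_0\in\overline\D$. The oscillation of $v_k$ on $\overline\D\cap\{|z-z_0|\le r\}$ then equals its oscillation on $\overline\D\cap\{|z-z_0|=r\}$. Integration in polar coordinates bounds the square of this oscillation by $2\pi\|\nabla v_k\|^2/\log(r_0/r)$. Thus the $v_k$ are equicontinuous on $\overline\D$.

Let $v$ be a uniform limit along a sequence $k\to1$. By \eqref{eq:dual}, $\|\nabla v\|^2\le1/m$ and $v_y=0$, so $v$ is constant on trajectories. Moreover, $v$ is monotone on $I$ and on $J$, and equals $0$ and $1$ on the two remaining arcs. On every subdomain of $\D$, its maximum and minimum over the closure are attained on the boundary.

For all but countably many $t\in(0,1)$, the level set $v^{-1}(t)$ contains no zero of $\varphi$, has empty interior, and meets $S^1$ in exactly two points, one in $I$ and one in $J$. It also contains a point of $\D$, and hence the trajectory through that point. By (T3), each end of this trajectory converges to one of the two boundary points. If both ends converged to the same point, the trajectory would bound a domain on which $v\equiv t$. Therefore $v^{-1}(t)$ contains a member of $V_B$.

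Let $\rho$ be admissible for $V_B$. Locally $v$ is an absolutely continuous function of $x$ alone, so the coarea formula applies and gives
$$
1\le\int_0^1\int_{v^{-1}(t)}\rho\,|dz|\,dt=\int_\D\rho\,|\nabla v|\le\|\rho\|/\sqrt m .
$$
Hence $\md V_B\ge m$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:phi}(1).}
The first assertion follows from Theorem \ref{thm:modulus} and Proposition \ref{prop:ident}.

Suppose that $\mu_\varphi$ and $\mu_{\zeta\varphi}$ are not mutually singular, where $\zeta\ne1$. Then a set of geodesics $g$ of positive $\mu_\varphi$-measure have the same endpoints as both a trajectory $\gamma_g$ of $\varphi$ and a trajectory $\gamma'_g$ of $\zeta\varphi$. The geodesics with an endpoint in a given countable set are null. So we can choose uncountably many such $g$, no two with a common endpoint.

For distinct $g,h$ in this family, both ends of $\gamma_g$ lie on the same side of $\gamma_h$. Then so do both ends of $\gamma_g'$. By (T1), $\gamma'_g$ does not meet $\gamma_h$. Thus the closures of the sets $\gamma_g\cup\gamma_g'$ are pairwise disjoint. Each contains a Jordan curve bounding a domain $\Omega_g$. The curves $\gamma_h,\gamma'_h$ miss $\partial\Omega_g$ and end outside $\overline{\Omega_g}$, so they lie outside $\overline{\Omega_g}$. Hence the uncountably many open sets $\Omega_g$ are pairwise disjoint, which is impossible. \qed

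\subsection{A criterion for unrestricted convergence}

In this subsection and the next, $\varphi_n\to\varphi\not\equiv0$ locally uniformly on $\D$. For a sequence $k_n\to1^-$, put $M_n(B)=K_n^{-1}M(k_n\bar\varphi_n/|\varphi_n|,B)$, where $K_n=\frac{1+k_n}{1-k_n}$. By \eqref{eq:flat} and Proposition \ref{prop:ident},
\begin{equation}\label{eq:sandwich}
\mu_{\varphi_n}(B)\le M_n(B),\qquad\limsup M_n(B)\le\mu_\varphi(B).
\end{equation}
For the second inequality, test with a fixed $u\in\cA_B$ and use $P_{\varphi_n}u\to P_\varphi u$ in $L^2$.

Given a strip $(\Sigma,\Phi)$ of $\varphi$, choose strips $(\Sigma_n,\Phi_n)$ of $\varphi_n$ with $\Phi_n\to\Phi$ near $Q$. Each compact subset of $\Sigma$ lies in $\Sigma_n$ for large $n$, and $\Phi_n\to\Phi$ on it. In particular,
\begin{equation}\label{eq:lsc}
\liminf l_n^\pm(x)\ge l^\pm(x).
\end{equation}
Also $\Phi_n^{-1}\circ\Phi\to\mathrm{id}$ in $C^1(Q)$. By Lusin's theorem, the lengths or endpoints of trajectories therefore converge in measure as functions of $z$ if and only if they do so as functions of $x$ in each strip.

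\begin{proposition}\label{prop:crit}
The following are equivalent.
\begin{itemize}
\item[(a)] $M_n(B)\to\mu_\varphi(B)$ for every box $B$ and every sequence $k_n\to1^-$.
\item[(b)] $\mu_{\varphi_n}(B)\to\mu_\varphi(B)$ for every box $B$.
\item[(c)] $l_{\varphi_n}\to l_\varphi$ in measure on $\{l_\varphi<\infty\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:sandwich}, (b) implies (a). For the converse, use the radial limit for each $\varphi_n$ to choose $k_n$ with $M_n(B)\le\mu_{\varphi_n}(B)+1/n$.

Let $\rho_n$ and $\rho$ be the metrics of Lemma \ref{lem:extremal} for the families $V_B$ of $\varphi_n$ and $\varphi$. Assume (b). For $u\in\cA_B$, that lemma gives
$$
\big\|\rho_n-|P_{\varphi_n}u|\big\|^2\le\|P_{\varphi_n}u\|^2-\mu_{\varphi_n}(B)\to\|P_\varphi u\|^2-\mu_\varphi(B).
$$
The last quantity also bounds $\|\rho-|P_\varphi u|\|^2$, and it can be made arbitrarily small. So $\rho_n\to\rho$ in $L^2$, and $l_{\varphi_n}\to l_\varphi$ in measure on $\{\rho>0\}$. Countably many boxes account for almost all finite trajectories. This proves (c).

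Assume (c), and work in a strip on the set of $x$ with finite trajectory. By \eqref{eq:lsc}, $l_n^\pm\to l^\pm$ in measure. Fix $\delta>0$ and $0<\eps<\tau$, and put $w_x=x+i(l^+(x)-\eps)$. Off a set of measure $o(1)$, we have $|\Phi_n(w_x)-\Phi(w_x)|<\delta$ and $l_n^+(x)<l^+(x)+\eps$. Apply \eqref{eq:LA} to the parts of the two rays beyond $w_x$. It shows that $|e_n^+-e^+|<3\delta$ off a set of measure $3\pi\eps/\delta^2+o(1)$. Since $\eps$ is arbitrary, $e^+_n\to e^+$ in measure. The same holds for $e_n^-$.

Thus every subsequence has a further subsequence along which lengths and endpoints converge for almost every $z\in\{l_\varphi<\infty\}$. Since $\mu_\varphi(\partial B)=0$, we get $\liminf\rho_n\ge\rho$ almost everywhere along it. Fatou's lemma and \eqref{eq:sandwich} give (b).
\end{proof}

Theorem \ref{thm:phi}(2) follows by taking $\varphi_n=\bar\zeta_n\varphi$ with $\zeta_n\to\zeta$, and using Lemma \ref{lem:boxes}.

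\subsection{Convergence of lengths}

By \eqref{eq:lsc}, condition (c) can fail only if the rays of $\varphi_n$ are too long. Their excess parts are
$$
W_n=\{x+iy\in\Sigma_n:\ y\ge l^+(x)\}.
$$
We show that these parts escape to the boundary.

\begin{lemma}\label{lem:return}
For every compact $C\subset\D$ and every $N$, the area of the set $\{w\in W_n:\ y<N,\ \Phi_n(w)\in C\}$ tends to zero.
\end{lemma}

\begin{proof}
The map $\Phi_n$ carries area to $|\varphi_n|$-area, so small neighborhoods of the zeros of $\varphi$ contribute arbitrarily little. By compactness, we may then assume that $C$ lies in a $\varphi_n$-square of side at most $1$ for all large $n$. A ray through $C$ goes on to meet one of the two horizontal sides of this square. Let $\beta$ be one of them, and let $J_n$ be the set of $x$ whose upward ray meets $\beta$.

If $x_1<x_2$ belong to $J_n$, the two rays, together with subarcs of $\Phi_n((-\tau,\tau))$ and of $\beta$, form a Jordan quadrilateral, by (T1). It bounds a Euclidean rectangle. So $J_n$ is an interval, and all its rays meet $\beta$ at the same height $t_n$. The set in the lemma is therefore covered by at most two rectangles $J_n\times(0,t_n)\subset\Sigma_n$ with $t_n\le N+1$.

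It remains to see that such rectangles meet $W_n$ in area $o(1)$. Otherwise a subsequence converges to a non-degenerate open rectangle $R$. By Montel's theorem, $\Phi_n$ subconverges on $R$ to a holomorphic map $\Psi$ which equals $\Phi$ near the base of $R$. Being non-constant, $\Psi$ takes values in $\D$, and $\Psi^*\varphi=dw^2$. Hence $R\subset\Sigma$. Since $W_n\cap\Sigma=\emptyset$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:suff}
The conditions of Proposition \ref{prop:crit} hold in each of the following cases.
\begin{itemize}
\item[(i)] $\varphi_n=\zeta_n\varphi$ with $\zeta_n\in S^1$, and all $\varphi$-balls have finite area.
\item[(ii)] There is a relatively open set $U$, with $\D\subset U\subset\overline\D$, such that $\varphi_n\to\varphi$ in $L^1$ on compact subsets of $U$ and almost every finite trajectory of $\varphi$ has both endpoints in $U$.
\end{itemize}
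\end{proposition}

\begin{proof}
By \eqref{eq:lsc} and symmetry, it suffices to show that $(l_n^+-l^+)_+\to0$ in measure on the set of $x$ with finite trajectory.

In case (i), the sets $\Phi_n(W_n\cap\{y<N\})$ lie in one $\varphi$-ball, whose area outside a large compact set is small. By Lemma \ref{lem:return}, the area of $W_n\cap\{y<N\}$ tends to zero. This area equals $\int(\min(l_n^+,N)-l^+)_+\,dx$, and $N$ is arbitrary.

In case (ii), we may restrict to a set $A$ of $x$ on which $l^+<N$ and $e^+$ takes values in a compact set $Z\subset U$. Choose $\delta>0$ such that the closed $3\delta$-neighborhood $Z'$ of $Z$ in $\overline\D$ lies in $U$. The $\varphi_n$ are uniformly integrable on $Z'$. So Lemma \ref{lem:return} shows that
$$
W_n'=\{w\in W_n:\ y<N+\tau,\ \Phi_n(w)\in Z'\}
$$
has area $o(1)$. For $0<\eps<\tau$, put $A_n(\eps)=\{x\in A:\ l_n^+>l^++\eps\}$, and let $w_x$ be as above. By \eqref{eq:LA}, for all $x\in A_n(\eps)$ outside a set of measure $3\pi\eps/\delta^2+o(1)$, each of the following is less than $\delta$:
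\begin{itemize}
\item the distance from $e^+(x)$ to $\Phi(w_x)$;
\item the distance from $\Phi(w_x)$ to $\Phi_n(w_x)$;
\item the Euclidean length of $\Phi_n([w_x,w_x+2i\eps])$.
\end{itemize}
Over each such $x$, the set $W'_n$ contains a vertical segment of length $\eps$. Hence $\limsup|A_n(\eps)|\le3\pi\eps/\delta^2$. Since $A_n(\eps)$ increases as $\eps$ decreases, $|A_n(\eps)|\to0$ for every $\eps$.
\end{proof}

Case (i) gives $E_F=\emptyset$ in Theorem \ref{thm:phi}(3). Condition (b) gives continuity of $\zeta\mapsto\mu_{\bar\zeta\varphi}$, and mutual singularity gives injectivity on $S^1$. This completes the proof of Theorem \ref{thm:phi}.

\subsection{Proof of Theorem \ref{thm:ball}}

Let $\Pi\colon\D\to X$ be the covering map. We use strips for which $\Pi\circ\Phi$ is injective on $Q$.

\begin{lemma}\label{lem:mult}
The map $\Pi\circ\Phi$ has bounded multiplicity on $\{x+iy\in\Sigma:\ l^+(x)<N\}$.
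\end{lemma}

\begin{proof}
A trajectory with a finite ray does not project to a closed one, so $\Pi$ is injective on it. If distinct points $x_j+iy_j$ have the same image, then the $\Pi\Phi(x_j)$ are distinct points of one trajectory of $X$. Along that trajectory they are at least $\tau$ apart, and each is within distance $N$ of one of its two ends. So there are at most $2(N/\tau+1)$ of them.
\end{proof}

\noindent{\bf Proof of (1).}
Suppose that $\mu_\varphi=0$. Then almost every trajectory is infinite. Since $X$ has finite $\varphi$-area, Lemma \ref{lem:mult} shows that $l^-(x)<\infty$ for almost every $x$ with $l^+(x)<\infty$, and vice versa. Thus almost every trajectory is infinite in both directions.

Take a border chart which is a half-disk $H=\{|z|<1,\ \operatorname{Im}z>0\}$, with the diameter on the border and the open semicircle in $X$. Since $\varphi$ is integrable on $H$, almost every trajectory $\gamma$ of $\varphi|_H$ is finite. Being a finite subarc of a bi-infinite trajectory, it has both ends on the open semicircle.

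We now use the length--area argument behind the Reich--Strebel inequality (see \cite{GL}). Let $\Theta$ be a smooth complex function, compactly supported in $\{|z|<1\}$, with $\operatorname{Im}\Theta\ge0$ on the diameter. For small $t>0$, the map $f=z+t\Theta$ embeds $H$ into itself and is the identity near the semicircle. By (T2) in $H$, the curve $f(\gamma)$ is at least as long as $\gamma$. Integrating over the trajectories gives
$$
\int_H|\varphi|\le\int_H|\varphi|^{1/2}\,|\varphi\circ f|^{1/2}\,\big|f_z-f_{\bar z}\,\varphi/|\varphi|\big| .
$$
Let $J_f$ be the Jacobian of $f$. Since $\int_H|\varphi\circ f|J_f\le\int_H|\varphi|$, the Cauchy--Schwarz inequality yields
$$
\int_H|\varphi|\le\int_H|\varphi|\,\frac{\big|f_z-f_{\bar z}\,\varphi/|\varphi|\big|^2}{J_f}
=\int_H|\varphi|-2t\operatorname{Re}\int_H\varphi\,\Theta_{\bar z}+O(t^2).
$$
So $\operatorname{Re}\int_H\varphi\,\Theta_{\bar z}\le0$. If $\Theta$ is real on the diameter, the same holds for $-\Theta$, and we have equality. These equalities say that the extension of $\varphi$ by $\overline{\varphi(\bar z)}$ is a weak solution of the Cauchy--Riemann equations. By Weyl's lemma it is holomorphic, and it is real on the diameter. Stokes' theorem now turns the inequality into $\int_{-1}^1\varphi\operatorname{Im}\Theta\,dx\le0$. Hence $\varphi\le0$ on the diameter, and $\varphi$ has vertical border.

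At most one of the differentials $\bar\zeta\varphi$ has vertical border. The rest of (1) follows from Theorems \ref{thm:JC} and \ref{thm:phi}. \qed

\medskip
\noindent{\bf Proof of (2) and (3).}
On the double $\hat X$, the curves leaving every compact set have modulus zero (see \cite[Ch.~IV]{AS}). So there is a Borel conformal metric of finite area on $\hat X$ in which they all have infinite length. After adding a smooth positive metric of finite area, every curve of finite length converges in $\hat X$.

By Lemma \ref{lem:mult} and Fubini's theorem, almost every finite ray of $\varphi$ has finite length in this metric. So its lift ends at a point of $\Omega$. Compact subsets of $U=\D\cup\Omega$ project with bounded multiplicity, so the lifts of $\varphi_n$ converge in $L^1$ on them. Proposition \ref{prop:suff}(ii) and Lemma \ref{lem:boxes} now give both limits in (2). Hence $\mathcal T$ is continuous at the unit vectors of its domain.

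If $\varphi_n\to\varphi$ and $\|\varphi\|<1$, the Beltrami coefficients converge almost everywhere, with norms bounded away from $1$. Then the normalized maps converge uniformly, and the Liouville currents converge. So $\mathcal T$ is continuous on the open ball. It is injective there by the unique extremality of Teichm\"uller maps (see \cite{GL}). Liouville currents have full support, so they are not laminations. Together with Theorem \ref{thm:phi}(1), this shows that the extension of $D_\varphi$ is a continuous injection of $\overline\D$, hence a homeomorphism onto its image.

For $X=\D$, a differential with vertical border would extend holomorphically to the sphere, and so would vanish. Thus $\mathcal T$ is defined on the closed ball. Its injectivity on the unit sphere is \cite[Theorem 2]{HS1}. \qed

\begin{remark}
The inverse of the injection in (3) is not continuous. Let $\|\varphi\|=1$ and $\psi_n=\pi^{-1}(1-r_n^2)^2(1-r_nz)^{-4}$, where $r_n\to1^-$. Proposition \ref{prop:suff}(ii), with $U=\overline\D\setminus\{1\}$, gives $\mu_{\varphi+\psi_n}\to\mu_\varphi$. But $\|\varphi+\psi_n\|\to2$, so the normalizations of $\varphi+\psi_n$ tend to $\varphi/2$ pointwise.
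\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}

In all the examples $\varphi=(g')^2$ with $g$ bounded and locally univalent. So all trajectories, in all directions, are finite, and $\mu_{\bar\zeta\varphi}\neq0$ for every $\zeta$.

\medskip
\noindent{\bf Proof of (1).}
Talagrand \cite{Tal} proved that every non-negative upper semicontinuous function on the circle of unoriented directions is the function giving the Lebesgue measure of the orthogonal projections of some compact planar set. Identify $\zeta\in S^1$ with the vertical direction of $\bar\zeta\,dw^2$. Write $E=\bigcup E_j$ with $E_j$ closed, and apply Talagrand's theorem to $\sup_j2^{-j}\mathbf 1_{E_j}$. After scaling, we get a compact set $C\subset\{|w|<1/2\}$ whose projection along $\zeta$ has positive measure if and only if $\zeta\in E$. Since $C$ has two null projections, it is totally disconnected. Hence $X=\{|w|<1\}\setminus C$ is a domain.

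Let $c_\zeta(w)$ be the length of the chord of the unit disk through $w$ in direction $\zeta$. It is continuous in $\zeta$, and $l_{\bar\zeta\varphi}\le c_\zeta$. Equality holds almost everywhere on $X$ if and only if $\zeta\notin E$. If $\zeta\notin E$, these facts and \eqref{eq:lsc} give the condition of Theorem \ref{thm:phi}(2). So the unrestricted limit exists at $\zeta$.

Let $\zeta\in E$, and choose $\zeta_n\to\zeta$ with $\zeta_n\notin E$. Then $l_{\bar\zeta_n\varphi}\to c_\zeta$ almost everywhere, so condition (c) fails. By Proposition \ref{prop:crit}, there is a box $B_1$ with $\mu_{\bar\zeta_n\varphi}(B_1)\not\to\mu_{\bar\zeta\varphi}(B_1)$.

Lift a closed band of chords in direction $\zeta$ that misses $\{|w|\le1/2\}$, and let $B_0$ be the box formed by its two ends. The chords of nearby directions in this band, together with \eqref{eq:sandwich}, show that $\mu_{\bar\zeta_n\varphi}(B_0)\to\mu_{\bar\zeta\varphi}(B_0)>0$. Choose $k_n\to1$ so that the rescaled current of $D_\varphi(k_n\zeta_n)$ is within $1/n$ of $\mu_{\bar\zeta_n\varphi}$ on $B_0$ and $B_1$. By \eqref{eq:ratio}, $D_\varphi(k_n\zeta_n)$ does not converge to the radial limit $[\mu_{\bar\zeta\varphi}]$. \qed

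\medskip
\noindent{\bf Proof of (2).}
Write $\frac{1-\lambda_j}{1+\lambda_j}=\sigma_j+is_j$. After passing to a subsequence, and reflecting if necessary, we have $0<\sigma_j<s_j<1/2$, $s_j\to0$ and $\sigma_j/s_j\to0$. We select a further subsequence, indexed by $n$, during the construction.

The holomorphic functions $g$ on $\D$ with $|g|\le5$, $g'\ne0$ and $|g'(0)|\ge1/2$ form a compact family. So there is $c(r)>0$ such that $\int_\gamma|dg|\ge c(r)$ for every such $g$ and every curve $\gamma$ from $\{|z|\le r\}$ to $S^1$. Choose $r_n<1$ with $\eta(r_n)\le2^{-n}$.

\smallskip
\emph{The blinds.} Start with $h_0=1$ on $(0,1)$, $N_0=1$ and $\delta_0=\sigma_0=1/4$. Suppose that $h_{n-1}$ is defined on $N_{n-1}$ disjoint open intervals, which fill $(0,1)$ up to a finite set, and that it has slope $1/s_{n-1}$ on each of them (slope $0$ if $n=1$). Choose
$$
0<\delta_n<\tfrac12\min\{\delta_{n-1},\sigma_{n-1},c(r_n)\}.
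$$
Then take $\lambda_n$ so far out in the sequence that $s_n<s_{n-1}$ (if $n>1$) and
$$
s_nN_{n-1}\le1/n,\qquad\sigma_n\big(N_{n-1}+1/(\delta_ns_n)\big)\le1/n .
$$
Subdivide the intervals into $N_n\le N_{n-1}+1/(\delta_ns_n)$ intervals of length at most $\delta_ns_n$. On each new interval $(x_0,x_1)$ put
$$
h_n(x)=h_{n-1}(x_0+)+(x-x_0)/s_n .
$$
Then $h_{n-1}<h_n\le h_{n-1}+\delta_n$ and $N_n\sigma_n\le1/n$. Off a countable set, $h=\lim h_n$ exists and satisfies $1\le h\le5/4$ and $0\le h-h_n\le\sigma_n$.

Let $S_0=(-1,4)\times(0,1)$. We construct two simply connected flat surfaces containing $S_0$, each conformally equivalent to $\D$, and put $\varphi=dw^2$. In both, the bottom side of $S_0$ is an arc of $S^1$, whose points we label by $x$. Both have the following properties.
\begin{itemize}
\item[(P1)] For all but countably many $x\in(0,1)$, the vertical trajectory from $x$ has length in $[1,5/4]$.
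\item[(P2)] There are open sets $A_n\subset(0,1)$, with $O(N_n)$ components and $|A_n|\to1$, such that the ray from each $x\in A_n$ in the direction $(s_n,1)$ can be continued up to height $3$.
\end{itemize}

\smallskip
\emph{The plane domain.} Let $C$ be the closure of the graph of $h$. Let $X$ be the component of $\big((-1,4)\times(0,3)\big)\setminus C$ that contains $S_0$. The first surface is the universal cover of $X$, with a chosen lift of $S_0$. Property (P1) is clear. The function $x-s_ny$ takes at most $N_n$ values on the graph of $h_n$, and its values on $C$ are within $\sigma_n$ of these. This gives (P2).

\smallskip
\emph{The nearly integrable differential.} Suppose that $S_{n-1}$ has been constructed, contains a copy of the region under the graph of $h_{n-1}$, and has the segments of that graph as boundary segments. Over each interval of stage $n$ there lies an open piece $e$ of this graph. Glue to $S_{n-1}$, along $e$, a separate copy of the trapezoid
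$$
\Delta_e=\{w+t(s_n+i):\ w\in e,\ t>0\}\cap\{y<3\}.
$$
Call the result $S_n$. The part of the left side of $\Delta_e$ that lies over $e$ is the graph of $h_n$, so the induction continues.

The surface $S=\bigcup S_n$ is simply connected and carries the bounded locally univalent function $w$. Hence $S\cong\D$. The vertical trajectory from $x$ crosses a trapezoid of every stage and has length $h(x)$, which gives (P1). If $x$ is at distance more than $2s_n$ from the endpoints of the intervals of stage $n-1$, its ray in direction $(s_n,1)$ reaches the graph of $h_{n-1}$. With at most $N_n$ exceptions, it then runs through some $\Delta_e$ up to height $3$. This gives (P2).

Uniformize $S$ so that $0$ corresponds to $i/2\in S_0$, and write $w=g(z)$. Then $|g|\le5$, and $|g'(0)|\ge1/2$ by the Schwarz lemma. Every point of a trapezoid of stage $n$ is within distance $2\delta_n<c(r_n)$ of its right side, to which nothing is ever glued. So these trapezoids lie in $\{|z|>r_n\}$. Their total area is at most $2$. Therefore
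$$
\int_\D|\varphi|\,\eta(|z|)\le5\eta(0)+2\sum_n2^{-n}<\infty .
$$

\smallskip
\emph{The estimate.} We treat both surfaces together, and write $\kappa_n=\lambda_n\bar\varphi/|\varphi|$. Over $2\le x\le3$ there is a rectangle, of height $3$ or $1$, whose bottom and top are arcs of $S^1$. Let $B_0$ be the corresponding box. The nearly vertical segments in this rectangle and \eqref{eq:sandwich} give
\begin{equation}\label{eq:B0}
\sigma_nM(\kappa_n,B_0)\to\mu_\varphi(B_0)>0 .
\end{equation}
Let $B_1=I\times J$, where $I$ is the bottom arc $[0,1]$ and $J$ is the complement in $S^1$ of the bottom arc $(-1/2,3/2)$. By (P1), $\mu_\varphi(B_1)\ge4/5$.

Put $\xi=x-s_ny$, and define
$$
\chi(\xi)=\min\Big\{1,\Big(\frac{\dist(\xi,\mathbb R\setminus A_n)}{\sigma_n}-1\Big)_+\Big\},\qquad
\chi_0(\xi)=\Big(1-\frac{\dist(\xi,[0,1])}{\sigma_n}\Big)_+ .
$$
Consider $\chi(\xi)(1-y/2)_+$ on the union of the rays in (P2), and $\chi_0(\xi)(1-2y)_+$ on $S_0$. Extend both functions by zero, and let $\psi$ be their maximum. Then $1-\psi\in\cA_{B_1}$. In the coordinates $(\xi,y)$, formula \eqref{eq:flat} reads
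$$
\sigma_n\,\cE_{\kappa_n}(1-\psi)=\int(\sigma_n^2\psi_\xi^2+\psi_y^2)\,d\xi\,dy .
$$
The set where $\chi=1$ contributes at most $1/2$. The remaining $\xi\in[-\sigma_n,1+\sigma_n]$ have measure $1-|A_n|+O(N_n\sigma_n)\to0$. Over them the integrand is at most $5$, and it vanishes for $y>2$. Hence
$$
\limsup\sigma_nM(\kappa_n,B_1)\le\tfrac12<\tfrac45\le\mu_\varphi(B_1).
$$
By \eqref{eq:B0}, \eqref{eq:ML} and \eqref{eq:ratio}, $D_\varphi(\lambda_n)$ does not converge to $[\mu_\varphi]$. \qed

\end{document}
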